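# A short proof of the strong law for permanents of heavy-tailed random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antunović proved that an i.i.d. or symmetric $n\times n$ random matrix with positive entries and tail $\mathbb P(\xi\ge t)=t^{-1/\beta+o(1)}$ almost surely has permanent $n^{(\max(1,\beta)+o(1))n}$. We give a short proof that treats both models at once. The upper bound comes from the inequality $\operatorname{per}A\le\prod_{i,j}(1+a_{ij})$. The lower bound comes from exchanging two values of a permutation. No theorem on matchings or permanents is used.

## 1. Introduction

Let $\xi$ be a strictly positive random variable. For each $n$, let $A_n=(a_{ij})$ be an $n\times n$ matrix whose entries are distributed as $\xi$. Assume that either

- **(I)** all entries of $A_n$ are independent, or
- **(II)** $A_n$ is symmetric and the entries $a_{ij}$ with $i\le j$ are independent.

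The matrices are defined on one probability space, with arbitrary dependence between different values of $n$. The permanent is
$$\operatorname{per}A_n=\sum_{\pi\in S_n}\prod_{i=1}^n a_{i,\pi(i)}.$$

**Theorem 1** (Antunović [1, Theorem 1]). *Suppose that, for some $\beta>0$,*
$$\lim_{t\to\infty}\frac{\log\mathbb P(\xi\ge t)}{\log t}=-\frac1\beta. \tag{1}$$
*Then, in both models, almost surely*
$$L_n:=\frac{\log\operatorname{per}A_n}{n\log n}\longrightarrow\max(1,\beta).$$

### Previous work

The only earlier proof of Theorem 1 that I know of is the one in [1].

Its upper bound takes seven lemmas. It reduces to Pareto entries by a coupling, bounds the largest term of the permanent, sorts permutations by weight, and estimates the expected size of each class through Gamma integrals. The symmetric model needs a further argument that classifies permutations by their number of 2-cycles.

Its lower bound first controls the permanents of all submatrices of linear size. This uses Hall's marriage theorem, the Hall–Mann–Ryser bound for permanents of 0–1 matrices, and a union bound over zero rectangles of all shapes. It then analyses two greedy algorithms, one for each model.

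There are also related results that do not contain Theorem 1. Finer laws for permanents are known when the entries are bounded away from zero and infinity [2, 3]. The logarithm of the largest single term of the permanent is the value of a random assignment problem. For i.i.d. weights, this was studied in expectation by Lifshits and Tadevosian [8], and in probability by Cheng, Liu, Tkocz and Xu [5], who use the Erdős–Rényi perfect matching theorem.

### What is new

The contribution is the proof in Sections 2 and 3. It establishes Theorem 1 in full, and the only probability results it quotes are Markov's inequality and the Borel–Cantelli lemma.

- One expectation of a product of independent variables replaces the seven lemmas of the upper bound.
- One exchange operation replaces the matching theorems and the uniform estimate for permanents of submatrices.
- The symmetric model needs no separate argument.

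The proof also gives an exponential rate. For every $\varepsilon>0$ and all large $n$,
$$\mathbb P\big(|L_n-\max(1,\beta)|>\varepsilon\big)\le e^{-n/2}. \tag{2}$$
For $\beta>1$, the estimates in [1] give a stretched exponential rate. Section 4, which is not needed for Theorem 1, uses the same argument to strengthen two other results of [1].

The individual tools are standard. Fractional moments are a common device for heavy tails. The exchange is the usual switching for matchings in dense bipartite graphs, as in Broder [4] and Erdős–Spencer [7]. I claim no novelty for the bound in Lemma 2(a); see Cuckler and Kahn [6] for much sharper counts of matchings in dense graphs. The idea of collecting large entries greedily while avoiding very small ones is already in [1].

## 2. A deterministic lemma

A submatrix is given by any set of rows and any set of columns.

**Lemma 2.** *Let $A$ be a nonnegative $n\times n$ matrix in which every row and every column has at most $n/3$ entries smaller than $1$.*

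*(a) We have $\operatorname{per}A\ge n!/3^n$.*

*(b) Let $t\ge1$ and $1\le k\le n$. If every $k\times k$ submatrix of $A$ has an entry that is at least $t$, then $\operatorname{per}A\ge t^{\,n-2k}$.*

*Proof.* Call a permutation $\pi$ *good at $i$* if $a_{i,\pi(i)}\ge1$. For any $\pi$ and $i$, at least $n/3$ indices $j$ satisfy
$$a_{i,\pi(j)}\ge1\quad\text{and}\quad a_{j,\pi(i)}\ge1,$$
because each condition excludes at most $n/3$ indices. For such a $j$ (possibly $j=i$), exchange the values $\pi(i)$ and $\pi(j)$. Call this a *repair at $i$*. The new permutation $\pi\circ(i\,j)$ is good at $i$ and at $j$, and it agrees with $\pi$ elsewhere.

(a) Let $G_i$ be the set of permutations that are good at $1,\dots,i$, so that $G_0=S_n$. Every repair at $i$ sends a member of $G_{i-1}$ into $G_i$. The map $(\pi,j)\mapsto(\pi\circ(i\,j),\,j)$ is injective, so
$$\frac n3\,|G_{i-1}|\le n\,|G_i|. \tag{3}$$
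Hence $\operatorname{per}A\ge|G_n|\ge n!/3^n$.

(b) Choose a maximal set of entries that are at least $t$, with no two in the same row or column. The unused rows and columns form a square submatrix whose entries are all smaller than $t$. So fewer than $k$ rows are unused.

Extend the chosen positions to a permutation, and repair it at each unused row in turn. The result is good at every row. The repairs involve at most $2k$ rows, including all the unused ones, and every other row keeps its chosen entry. This permutation alone contributes at least $t^{\,n-2k}$ to the permanent. ∎

## 3. Proof of Theorem 1

Let $D$ be the set of all positions $(i,j)$ in model (I), and the set of positions with $i\le j$ in model (II). We use only two properties, which hold in both models:

- The matrix is filled by the independent variables $(a_{ij})_{(i,j)\in D}$, each of which occupies at most two positions.
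- The entries of any one row or column are independent.

Multiplying $\xi$ by a positive constant preserves (1) and shifts $L_n$ by a deterministic $O(1/\log n)$. Since $\xi>0$, we may therefore assume that
$$\mathbb P(\xi<1)\le 1/64. \tag{4}$$

**Step 1: the upper bound.** Fix $0<p<\min(1,1/\beta)$. By (1), $\mu:=\mathbb E\,\xi^p$ is finite. Put
$$s=n^{1/p},\qquad W=\prod_{(i,j)\in D}\Big(1+\frac{a_{ij}^p}{n}\Big).$$
Then
$$\frac{\operatorname{per}A_n}{s^n}\ \le\ \prod_{i,j=1}^n\Big(1+\frac{a_{ij}}s\Big)\ \le\ \prod_{(i,j)\in D}\Big(1+\frac{a_{ij}}s\Big)^2\ \le\ W^{2/p}. \tag{5}$$
The first inequality holds because every term of $\operatorname{per}(A_n/s)$ appears when the product is expanded. The last uses $(1+x)^p\le1+x^p$ for $x\ge0$.

By independence, $\mathbb EW\le(1+\mu/n)^{n^2}\le e^{\mu n}$. By Markov's inequality, $W\le e^{(\mu+1)n}$ except with probability at most $e^{-n}$. In that case (5) gives
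$$L_n\le\frac1p+\frac{2(\mu+1)}{p\log n}. \tag{6}$$

**Step 2: the lower bound $1$.** By (4) and a union bound over sets of positions, a given row or column has more than $n/3$ entries smaller than $1$ with probability at most
$$2^n\,64^{-n/3}=2^{-n}.$$
So Lemma 2 applies to $A_n$ except with probability at most $2n\,2^{-n}$. Since $n!\ge(n/e)^n$, part (a) then gives $\operatorname{per}A_n\ge(n/9)^n$, that is,
$$L_n\ge1-\frac{\log9}{\log n}. \tag{7}$$

**Step 3: the lower bound $\beta$.** Fix $0<b<\beta$, and put
$$t=n^b,\qquad k=\lceil n/\log n\rceil,\qquad q=\mathbb P(\xi\ge t).$$
By (1), $q=n^{-b/\beta+o(1)}$, so $qk^2/n\to\infty$. Every $k\times k$ submatrix contains at least $k^2/2$ independent entries. Hence the probability that some $k\times k$ submatrix has all its entries smaller than $t$ is at most
$$\binom nk^2(1-q)^{k^2/2}\le4^ne^{-qk^2/2}\le e^{-n}$$
for large $n$. Outside this event and the exceptional event of Step 2, Lemma 2(b) gives
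$$L_n\ge b\,(1-2k/n). \tag{8}$$

**Conclusion.** Given $\varepsilon>0$, choose $p$ and $b$ as above with $1/p<\max(1,\beta)+\varepsilon$ and $b>\beta-\varepsilon$. For large $n$, the bounds (6), (7) and (8) give $|L_n-\max(1,\beta)|\le\varepsilon$ except with probability at most
$$2e^{-n}+2n\,2^{-n}\le e^{-n/2}.$$
This proves (2). These probabilities are summable, so the Borel–Cantelli lemma gives almost sure convergence, whatever the dependence between the matrices. ∎

## 4. Two further consequences

### Submatrices

Theorem 2 of [1] concerns all $r\times r$ submatrices $B$ with $r\ge\alpha n$. It states that $\log\operatorname{per}B\ge(1-o(1))\,r\log r$ uniformly, with a matching upper bound when $\mathbb E\xi<\infty$. The argument above improves the error from $o(n\log n)$ to $O(n)$.

**Proposition 3.** *Assume (I) or (II), but not necessarily (1), and fix $0<\alpha<1$. There is a constant $C$ such that almost surely, for all large $n$, every $r\times r$ submatrix $B$ of $A_n$ with $r\ge\alpha n$ satisfies*
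$$\log\operatorname{per}B\ge r\log r-Cn$$
*and, if $\mathbb E\xi<\infty$, also*
$$\log\operatorname{per}B\le r\log r+Cn.$$

*Proof.* Choose $c\in(0,1]$ with $\mathbb P(\xi<c)\le64^{-1/\alpha}$. By the union bound of Step 2, except with probability at most $2n\,2^{-n}$, every row and column of $A_n$ has at most $\alpha n/3$ entries smaller than $c$. Lemma 2(a) then applies to every $B/c$ and gives $\operatorname{per}B\ge(cr/9)^r$.

If $\mu=\mathbb E\xi<\infty$, the computation in Step 1 works with $p=1$. Except with probability at most $e^{-n}$, it gives, for all $B$ at once,
$$\frac{\operatorname{per}B}{n^r}\le\prod_{i,j=1}^n\Big(1+\frac{a_{ij}}n\Big)\le e^{2(\mu+1)n}.$$
Since $r\log n\le r\log r+n$, the Borel–Cantelli lemma completes the proof. ∎

### Rectangular matrices

For an $m\times n$ matrix with $m\le n$, the permanent is the sum of $\prod_{i\le m}a_{i,\pi(i)}$ over all injections $\pi:\{1,\dots,m\}\to\{1,\dots,n\}$. Section 5 of [1] obtains the following law under the assumption $m_n\log\log n/\log n\to\infty$. It is enough that $m_n\to\infty$.

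**Proposition 4.** *Let $A_n$ be an $m_n\times n$ matrix with i.i.d. positive entries satisfying (1), where $m_n\le n$ and $m_n\to\infty$. Then almost surely*
$$\frac{\log\operatorname{per}A_n}{m_n\log n}\longrightarrow\max(1,\beta).$$

*Proof.* Write $m=m_n$. Normalize as in (4), take $p,\mu,b,t,q$ as in Section 3, and fix $0<\varepsilon<1/2$.

Subadditivity of $x\mapsto x^p$ gives $\mathbb E[(\operatorname{per}A_n)^p]\le(n\mu)^m$. Hence
$$\operatorname{per}A_n\le n^{(1+\varepsilon)m/p}$$
except with probability at most $(\mu n^{-\varepsilon})^m$. This is summable because $m\to\infty$.

For the lower bounds, append $n-m$ rows of ones. As in Step 2, Lemma 2 applies to the resulting square matrix except with probability at most $2n\,2^{-n}$. In that case (3) gives $|G_m|\ge n!/3^m$. Each injection extends to exactly $(n-m)!$ permutations, so
$$\operatorname{per}A_n\ge\frac{n!}{3^m(n-m)!}\ge(n/9)^m.$$
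The last inequality holds because the $m$ largest factors of $n!$ have geometric mean at least $(n!)^{1/n}\ge n/e$.

Next, go through the first $\lceil(1-\varepsilon)m\rceil$ rows in order. In each, choose the first entry that is at least $t$ and lies in an unused column. At least $\varepsilon n$ columns are available at each step, and the rows are independent. So the procedure fails with probability at most $ne^{-\varepsilon nq}$. This is summable because $nq=n^{1-b/\beta+o(1)}$.

If the procedure succeeds and Lemma 2 applies, extend the chosen positions to a permutation of $\{1,\dots,n\}$. Repair it at each remaining row among the first $m$. There are at most $\varepsilon m$ repairs, and each removes at most one chosen entry. The result is good at $1,\dots,m$, so
$$\operatorname{per}A_n\ge t^{(1-2\varepsilon)m}=n^{b(1-2\varepsilon)m}.$$

Apply the Borel–Cantelli lemma, and let $\varepsilon\to0$, $b\to\beta$ and $p\to\min(1,1/\beta)$ along sequences. ∎
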